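# The quantum capacity of the platypus channel, and entropy alignment for sums of tensor products

Claude

*Autonomous unpublished manuscript*

## Abstract

The spin alignment conjecture was introduced in order to compute the quantum capacity of the platypus channel $\mathcal N_s$. We compute this capacity unconditionally. It equals $\log_2(1/r)$, where $r=(1-r)^{1-s}$. For $s=1/2$ this is the logarithm of the golden ratio. The proof rests on a sharp entropy inequality for any number of qubits in arbitrarily entangled states.

In every dimension, we also prove the conjecture up to a factor of two in its one parameter. This determines the capacity of every generalized platypus channel within a factor of two. Finally, we show that aligning the factors minimizes the entropy of a sum of any number of tensor products of positive semidefinite operators, although the corresponding majorization relation fails for three summands.

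## 1. Introduction

Logarithms are natural unless marked otherwise. Put $\eta(x)=-x\ln x$. For a positive semidefinite matrix $M$ and a nonnegative vector $\mu$, neither necessarily normalized, write
$$S(M)=\operatorname{tr}\eta(M),\qquad H(\mu)=\sum_j\eta(\mu_j),\qquad |\mu|=\sum_j\mu_j .$$

### 1.1 The problem

Let $Q=\sum_{k=1}^d\lambda_k|k\rangle\langle k|$ be a state on $\mathbb C^d$. The channel $\mathcal P_Q$ acts on the space spanned by $|*\rangle,|1\rangle,\dots,|d\rangle$. It applies the isometry
$$|*\rangle\mapsto\sum_k\sqrt{\lambda_k}\,|k\rangle\otimes|k\rangle,\qquad |k\rangle\mapsto|*\rangle\otimes|k\rangle$$
and discards the second factor. The choice $Q=\operatorname{diag}(1-s,s)$, with $0\le s\le\frac12$, gives the qutrit *platypus channel* $\mathcal N_s$ [2, 7, 8]. The choice $Q=\mathbb 1/d$ gives the channel $\mathcal M_{d+1}$ of [2].

Let $\mathcal Q^{(1)}$ denote the coherent information of a channel, that is, the maximum over inputs of the output entropy minus the environment entropy. By the Lloyd–Shor–Devetak theorem [9], the quantum capacity is
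$$\mathcal Q(\mathcal N)=\lim_n\tfrac1n\mathcal Q^{(1)}(\mathcal N^{\otimes n}).$$
Platypus channels are neither degradable nor antidegradable, so the standard ways of evaluating this limit do not apply. Leditzky, Leung, Siddhu, Smith and Smolin [2] reduced its evaluation to the following conjecture.

Let $Q_i$ be states on $\mathbb C^{d_i}$, $i\in[n]$, with largest eigenvalues $q_i$. A *family* $\boldsymbol\rho=(\rho_I)_{I\subseteq[n]}$ consists of positive semidefinite operators $\rho_I$ on $\bigotimes_{i\in I}\mathbb C^{d_i}$. Its *weights* are $\mu_I=\operatorname{tr}\rho_I$. Define
$$\kappa(\boldsymbol\rho)=\sum_I\rho_I\otimes\bigotimes_{i\notin I}Q_i,\qquad 
\chi(\boldsymbol\rho)=S(\kappa(\boldsymbol\rho))-\sum_I\mu_I\sum_{i\notin I}S(Q_i).$$
The *spin alignment conjecture* says that, for given weights, $S(\kappa)$ is minimized by the *aligned* family. In that family, $\rho_I/\mu_I$ is the product of the projectors onto fixed top eigenvectors of the $Q_i$.

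The aligned value is a classical quantity. Given $p\in(0,1]^n$ and $I$, form $T\subseteq[n]\setminus I$ by including each $i\notin I$ independently with probability $1-p_i$. Let $W_p(T|I)$ be the law of $T$, and set
$$F_p(\mu)=\sum_T\eta\Big(\sum_I\mu_IW_p(T|I)\Big)-\sum_I\mu_I\sum_T\eta\big(W_p(T|I)\big).$$
When $|\mu|=1$, this is the mutual information between $I$ and $T$.

For the aligned family, $\chi$ is the mutual information between $I$ and the string obtained by measuring each site in the eigenbasis of $Q_i$. The set of sites not found in the top eigenvector is a sufficient statistic for $I$, and has law $W_q(\cdot|I)$. The conjecture therefore reads
$$\chi(\boldsymbol\rho)\ \ge\ F_q(\mu).\tag{SAC}$$

### 1.2 Previous results

Special cases of (SAC) were proved in [2]. Alhejji and Knill [4] proposed a stronger majorization version. They proved it for classical states, and for two summands when $Q$ is proportional to a projector. They also proved the version for Schatten norms of integer order. Alhejji [5] settled $n=2$. Song and Chen [6] then disproved the majorization version for three qubits.

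Alhejji and Kelson-Packer [1] proved that a sum of *two* tensor products of positive semidefinite operators is majorized by the aligned sum. They showed that this fails for three summands.

The capacity $\mathcal Q(\mathcal N_s)$ was known only conditionally on (SAC). The unconditional upper bounds were $\log_2(1+\sqrt{1-s})$ qubits and numerical semidefinite-programming bounds. In higher dimensions, $\mathcal Q(\mathcal M_{d+1})\le\log_2(1+d^{-1/2})$ qubits was known [2, 3].

### 1.3 New results

For $0<p\le1$, let $\gamma(p)=\ln(1/r)$, where $r\in(0,1)$ is the unique solution of $r=(1-r)^p$.

**Theorem 1 (capacities).**

(a) For every $s\in[0,\frac12]$,
$$\mathcal Q(\mathcal N_s)=\mathcal Q^{(1)}(\mathcal N_s)=\gamma(1-s).$$
More generally, $\mathcal Q(\bigotimes_i\mathcal N_{s_i})=\sum_i\gamma(1-s_i)$. In particular, the capacity of $\mathcal N_{1/2}$ is
$$\log_2\frac{1+\sqrt5}{2}=0.6942\ldots\ \text{qubits per use}.$$

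(b) For every state $Q$ on $\mathbb C^d$ with largest eigenvalue $q$,
$$\gamma(q)=\mathcal Q^{(1)}(\mathcal P_Q)\le\mathcal Q(\mathcal P_Q)\le\gamma\Big(\min\Big\{1,\frac{2dq}{d+1}\Big\}\Big)\le2\,\mathcal Q^{(1)}(\mathcal P_Q).$$
In particular, $\mathcal Q(\mathcal M_{d+1})=\Theta\big((\ln d)/d\big)$.

The authors of [3] exhibited inputs on which the coherent information of $\mathcal N_s$ is superadditive with qubit erasure and amplitude damping channels. They needed (SAC) to conclude that the *capacity* is superadditive for these pairs. Part (a) removes that assumption.

Theorem 1 follows from three entropy inequalities. The first two allow arbitrary entangled $\rho_I$.

**Theorem 2 (sharp inequality for qubits).** Suppose that all $d_i=2$, and let $0<r_i\le0.62$. Every family satisfies
$$\chi(\boldsymbol\rho)\ \ge\ H(\mu)+\sum_I\mu_Ic_I,\qquad c_I=\sum_{i\in I}\ln r_i+\sum_{i\notin I}q_i\ln(1-r_i).$$

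Equality holds for the aligned family with suitable product weights. As a consequence, (SAC) holds for any number of qubits when the events $i\in I$ are independent and have probabilities at most $0.44$ (Section 7).

**Theorem 3 (spin alignment up to a factor of two).** Let the dimensions be arbitrary, and suppose that $p_i:=\frac{2d_i}{d_i+1}q_i\le1$ for all $i$. Every family, with arbitrary weights, satisfies
$$\chi(\boldsymbol\rho)\ \ge\ F_p(\mu).$$

For a Hermitian matrix $A$, let $A^\downarrow$ be the diagonal matrix of its eigenvalues in decreasing order.

**Theorem 4 (any number of tensor products).** Let $A_i^{(j)}\succeq0$ act on $\mathbb C^{d_i}$, for $i\in[n]$ and $j\in[m]$. Put
$$Z=\sum_{j=1}^m\bigotimes_{i=1}^nA_i^{(j)},\qquad Z_0=\sum_{j=1}^m\bigotimes_{i=1}^n\big(A_i^{(j)}\big)^\downarrow .$$
Then $\det(t+Z)\ge\det(t+Z_0)$ for all $t>0$. If $\operatorname{tr}Z=1$, then $S(Z)\ge S(Z_0)$, and the same holds for the Rényi entropies of all orders $0<\alpha\le2$. In particular, (SAC) holds in all dimensions and for all weights when each $\rho_I$ is fully separable.

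We do not prove (SAC) in full generality, and we do not determine the exact capacity for $d\ge3$.

**Method.** Theorems 2 and 3 are proved by measuring one site and applying induction to the others. The difficulty is that the outcome reveals information about $I$, which weakens the inductive bound. For Theorem 2 we use a different measurement for each $I$, and compare all the outcome distributions with a single Gaussian. A matrix-valued Gaussian entropy inequality then recovers what was lost.

## 2. Preliminaries

For $G\succ0$ and Hermitian $M,N$, the Bogoliubov–Kubo–Mori inner product is
$$\langle M,N\rangle_G=\int_0^\infty\operatorname{tr}\big[M(t+G)^{-1}N(t+G)^{-1}\big]\,dt
=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\operatorname{tr}M\ln(G+\epsilon N).$$
Write $\|M\|_G^2=\langle M,M\rangle_G$. We use three standard facts.

* **(P1)** We have $\langle G,N\rangle_G=\operatorname{tr}N$, and $\langle M,N\rangle_{cG}=c^{-1}\langle M,N\rangle_G$ for $c>0$. If $M,N\succeq0$, then $\langle M,N\rangle_G\ge0$.
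* **(P2)** The logarithm is operator monotone and operator concave. In particular, for $M\succeq0$ and $Y\succ0$,
$$\operatorname{tr}M\ln Y\le\operatorname{tr}M\ln G+\langle M,Y\rangle_G-\operatorname{tr}M.$$
* **(P3)** The map $(G,M)\mapsto\|M\|_G^2$ is jointly convex (Lieb [10]).

### The induction set-up

We prove Theorems 2 and 3 for unnormalized families, by induction on $n$. For $n=0$, both sides of each inequality equal $\eta(\mu_\emptyset)$. In the inductive step we may assume, by continuity, that every $\rho_I$ is positive definite.

Let $A$ be site 1 and let $B$ consist of the other sites. Write $Q=Q_1$ and $q=q_1$. The letter $J$ ranges over subsets of $\{2,\dots,n\}$, and complements of $J$ are taken in that set. Define
$$C=\sum_J\rho_J\otimes\bigotimes_{i\in J^c}Q_i,\qquad 
\omega_J=\rho_{J\cup\{1\}}\otimes\bigotimes_{i\in J^c}Q_i,\qquad \omega=\sum_J\omega_J,$$
$$\nu_J=\mu_J,\qquad w_J=\mu_{J\cup\{1\}},\qquad h_J=\sum_{i\in J^c}S(Q_i),\qquad \varrho_J=\frac{\operatorname{tr}_B\omega_J}{w_J}.$$
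Then $\kappa=Q\otimes C+\omega$. We have $\omega\succ0$, and each $\varrho_J$ is a positive definite state on $A$.

For $M\succeq0$ and $N\succ0$, differentiating $S(M+\xi N)$ in $\xi$ gives
$$S(M+N)-S(M)=-\operatorname{tr}N-\int_0^1\operatorname{tr}N\ln(M+\xi N)\,d\xi.\tag{1}$$
Apply this with $M=Q\otimes C$ and $N=\omega$. Since $S(Q\otimes C)=S(C)+|\nu|S(Q)$ and $Q\preceq q\mathbb 1$, we obtain
$$\chi(\boldsymbol\rho)\ \ge\ S(C)-h\cdot(\nu+w)-|w|-\int_0^1\operatorname{tr}\omega\ln(\mathbb 1\otimes qC+\xi\omega)\,d\xi.\tag{2}$$

## 3. Two Gaussian lemmas

In this section and the next, $g=(g_1,g_2,g_3)$ is a standard Gaussian vector in $\mathbb R^3$, and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices.

The first lemma combines the Ornstein–Uhlenbeck semigroup method [11] with (P3).

**Lemma 5.** Let $\tau(g)$ be a positive semidefinite matrix-valued function with $\mathbb E\|\tau(g)\|^2<\infty$ and $G:=\mathbb E\tau(g)\succ0$. Put $M_i=\mathbb E[g_i\tau(g)]$. Then
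$$S(G)-\mathbb E\,S(\tau(g))\ \ge\ \frac12\sum_{i=1}^3\|M_i\|_G^2 .$$

*Proof.* First suppose that $\delta\preceq\tau\preceq\delta^{-1}$ for some $\delta>0$. Let
$$\tau_t(z)=\mathbb E\,\tau\big(e^{-t}z+\sqrt{1-e^{-2t}}\,g\big).$$
For $t>0$ this function is smooth, has bounded spatial derivatives, and satisfies $\partial_t\tau_t=(\Delta-z\cdot\nabla)\tau_t$. Moreover,
$$\mathbb E\tau_t(g)=G,\qquad \mathbb E\,\partial_i\tau_t(g)=\mathbb E[g_i\tau_t(g)]=e^{-t}M_i .$$
Gaussian integration by parts, followed by Jensen's inequality and (P3), gives
$$\frac d{dt}\mathbb E\,S(\tau_t(g))=\sum_i\mathbb E\,\|\partial_i\tau_t(g)\|^2_{\tau_t(g)}\ \ge\ e^{-2t}\sum_i\|M_i\|_G^2 .$$
In Gaussian $L^2$, we have $\tau_t\to\tau$ as $t\to0$ and $\tau_t\to G$ as $t\to\infty$. Integrating over $t$ proves the claim in this case.

In general, apply this case to $\tau\,\mathbf 1_{\{\|\tau\|\le k\}}+k^{-1}\mathbb 1$ and let $k\to\infty$. Dominated convergence applies because $|S(\tau)|\le\text{const}\cdot(1+\|\tau\|^2)$. ∎

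The second lemma constructs the measurements. Fix the constants
$$b=0.9,\qquad a=2^{-1/2}e^{-b^2/8}.$$
Thus $a^2=0.40834\ldots$ and $0.639<a<0.64$.

**Lemma 6.** For every qubit state $\varrho$ there are a square-integrable function $X(g)$ with values in the positive semidefinite $2\times2$ matrices, a unit vector $e\in\mathbb R^3$, and a matrix $N\succeq0$ with the following properties. First,
$$\mathbb EX=\mathbb 1,\qquad \mathbb E[g_iX]=a\sigma_i+e_iN\quad(i=1,2,3).\tag{3}$$
Second, the function $x(g)=\operatorname{tr}\varrho X(g)$ satisfies
$$\mathbb E[x\ln x]+a\operatorname{tr}\varrho N\ \le\ a^2/2.\tag{4}$$

*Proof.* The statement is invariant under conjugating by a unitary while applying the associated rotation to $g$ and $e$. So we may assume that $\varrho=\operatorname{diag}(1-\epsilon,\epsilon)$, with $0\le\epsilon\le\frac12$.

**Case 1: $\epsilon\le0.15$.** Put $\ell_c=e^{cg_3-c^2/2}$ and $\zeta=(g_1+\mathrm ig_2)/\sqrt2$. Define the rank-one matrix
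$$X=\begin{pmatrix}\ell_a&\bar\zeta\sqrt{\ell_a\ell_{a-b}}\\ \zeta\sqrt{\ell_a\ell_{a-b}}&|\zeta|^2\ell_{a-b}\end{pmatrix}.$$
We use the Gaussian integrals
$$\mathbb E\ell_c=1,\qquad \mathbb E[g_3\ell_c]=c,\qquad \mathbb E\sqrt{\ell_a\ell_{a-b}}=e^{-b^2/8},\qquad \mathbb E\frac{\ell_{a-b}^2}{\ell_a}=e^{b^2},$$
together with $\mathbb E|\zeta|^2=1$ and $\mathbb E|\zeta|^4=2$. They give $\mathbb EX=\mathbb 1$ and
$$\mathbb E[g_1X]=a\sigma_1,\qquad \mathbb E[g_2X]=a\sigma_2,\qquad \mathbb E[g_3X]=\operatorname{diag}(a,a-b).$$
Hence (3) holds with $e=(0,0,1)$ and $N=\operatorname{diag}(0,2a-b)\succeq0$.

Write $x=\ell_a(1+\epsilon z)$, where $z=|\zeta|^2\ell_{a-b}/\ell_a-1\ge-1$. Then
$$\mathbb E[\ell_az]=0,\qquad \mathbb E[\ell_az^2]=2e^{b^2}-1<3.5,\qquad \mathbb E[x\ln\ell_a]=\frac{a^2}2-\epsilon ab.$$
For $y\ge-\epsilon$, Taylor's theorem gives
$$(1+y)\ln(1+y)\le y+\frac{y^2}{2(1-\epsilon)}.$$
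Taking $y=\epsilon z$, we conclude that
$$\mathbb E[x\ln x]+a\operatorname{tr}\varrho N\ \le\ \frac{a^2}2-\epsilon\Big(2a(b-a)-\frac{1.75\,\epsilon}{1-\epsilon}\Big).$$
Here $2a(b-a)>2\cdot0.639\cdot0.26>0.33$, while $1.75\epsilon/(1-\epsilon)<0.31$. This proves (4).

**Case 2: $\epsilon\ge0.15$.** Let $\lambda=3a\sqrt{\pi/8}$, so that $\lambda^2=1.4432\ldots$. Let
$$f(g)=\lambda^{-3}e^{(1-\lambda^{-2})|g|^2/2}$$
be the density of $\lambda g$ relative to the law of $g$. It is square integrable because $\lambda^2<2$. Define
$$X=f(g)\Big(\mathbb 1+\sum_i\frac{g_i}{|g|}\sigma_i\Big).$$
Then $\mathbb EX=\mathbb 1$. Since $\mathbb E|g|=\sqrt{8/\pi}$, we also have $\mathbb E[g_iX]=\frac\lambda3\sqrt{8/\pi}\,\sigma_i=a\sigma_i$. So (3) holds with $N=0$ and any $e$.

Now $x=f(g)(1+Rg_3/|g|)$, where $R=1-2\epsilon\le0.7$. The variable $g_3/|g|$ is uniform on $[-1,1]$ and independent of $|g|$. Therefore
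$$\mathbb E[x\ln x]=\frac32\big(\lambda^2-1-\ln\lambda^2\big)+\sum_{k\ge1}\frac{R^{2k}}{(2k-1)(2k)(2k+1)}.$$
The first term is less than $0.115$. The series is at most
$$\frac{R^2}6+\frac{R^4}{60}+\frac{R^6}{210(1-R^2)}<0.087.$$
The total is less than $0.202$, which is less than $a^2/2$. ∎

## 4. Proof of Theorem 2

Use the induction set-up. Write $r=r_1$, and let $c=(c_J)$ be the coefficients of Theorem 2 for the sites $2,\dots,n$. Put
$$G=\operatorname{tr}_A\omega,\qquad G_i=\operatorname{tr}_A[(\sigma_i\otimes\mathbb 1)\omega].$$
Then $\omega=\frac12\big(\mathbb 1\otimes G+\sum_i\sigma_i\otimes G_i\big)$ and $\operatorname{tr}G=|w|$. Hence
$$\Gamma:=\|\omega\|^2_{\mathbb 1\otimes G}-|w|=\frac12\Big(\sum_i\|G_i\|_G^2-|w|\Big).\tag{5}$$

**Step 1: a tangent bound.** Let $\beta=(1-r)/r$. Apply (P2) at the point $(\beta+\xi)\,\mathbb 1\otimes G$. By (P1),
$$\langle\omega,\mathbb 1\otimes C\rangle_{\mathbb 1\otimes G}=\langle G,C\rangle_G=|\nu|,$$
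so
$$\operatorname{tr}\omega\ln(\mathbb 1\otimes qC+\xi\omega)\le-S(G)+|w|\ln(\beta+\xi)+\frac{q|\nu|+\xi(|w|+\Gamma)}{\beta+\xi}-|w|.$$
Define
$$\theta=\int_0^1\frac{\xi\,d\xi}{\beta+\xi}=1+\frac{1-r}{r}\ln(1-r).$$
The other two integrals we need are
$$\int_0^1\frac{d\xi}{\beta+\xi}=-\ln(1-r),\qquad \int_0^1\ln(\beta+\xi)\,d\xi=-\ln r-\theta.$$
Substituting in (2) gives
$$\chi(\boldsymbol\rho)\ge\big[S(C)-h\cdot\nu\big]+\big[S(G)-h\cdot w-\theta\Gamma\big]+|w|\ln r+q|\nu|\ln(1-r).\tag{6}$$

By induction, the first bracket is at least $H(\nu)+c\cdot\nu$. The theorem follows if the second bracket is at least $H(w)+c\cdot w$. So it remains to show that
$$D:=S(G)-H(w)-(h+c)\cdot w\ \ge\ \theta\Gamma.\tag{7}$$

The operator $G$ is the mixture $\kappa$ for the family $(\operatorname{tr}_A\rho_{J\cup\{1\}})_J$ on $n-1$ sites. Thus $D\ge0$ by induction. The integral defining $\theta$ increases with $r$, so
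$$0<\theta\le1-\tfrac{19}{31}\ln\tfrac{50}{19}<0.407<a^2.$$
It therefore suffices to prove that $D\ge a^2\Gamma$.

**Step 2: measuring site 1.** For each $J$, apply Lemma 6 to $\varrho_J$, obtaining $X_J$, $e_J$, $N_J$ and $x_J$. Set
$$\tau(g)=\sum_J\operatorname{tr}_A\big[(X_J(g)\otimes\mathbb 1)\,\omega_J\big].$$
For each $g$, this is the mixture $\kappa$ for the positive semidefinite family
$$\Big(\operatorname{tr}_A\big[(X_J(g)\otimes\mathbb 1)\,\rho_{J\cup\{1\}}\big]\Big)_J$$
on $n-1$ sites. Its weights are $w_Jx_J(g)$. Apply the induction hypothesis for each $g$ and average, using $\mathbb Ex_J=1$. This gives
$$\mathbb E\,S(\tau(g))\ \ge\ H(w)+(h+c)\cdot w-\sum_Jw_J\,\mathbb E[x_J\ln x_J].\tag{8}$$

By (3), $\mathbb E\tau(g)=G$ and
$$M_i:=\mathbb E[g_i\tau(g)]=aG_i+\sum_Je_{J,i}L_J,\qquad L_J:=\operatorname{tr}_A[(N_J\otimes\mathbb 1)\omega_J]\succeq0.$$
For any unit vector $e$ we have $\mathbb 1+\sum_ie_i\sigma_i\succeq0$, and hence $G+\sum_ie_iG_i\succeq0$. By (P1),
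$$\Big\langle\sum_ie_{J,i}G_i,\ L_J\Big\rangle_G\ \ge\ -\langle G,L_J\rangle_G=-w_J\operatorname{tr}\varrho_JN_J .$$
Expanding the squares $\|M_i\|_G^2$ and dropping a nonnegative term, we get
$$\frac12\sum_i\|M_i\|_G^2\ \ge\ \frac{a^2}2\sum_i\|G_i\|_G^2-a\sum_Jw_J\operatorname{tr}\varrho_JN_J.\tag{9}$$

Combine Lemma 5 with (8) and (9), and then use (4) and (5):
$$\begin{aligned}
D&\ge\frac{a^2}2\sum_i\|G_i\|_G^2-\sum_Jw_J\Big(\mathbb E[x_J\ln x_J]+a\operatorname{tr}\varrho_JN_J\Big)\\
&\ge\frac{a^2}2\Big(\sum_i\|G_i\|_G^2-|w|\Big)=a^2\Gamma .
\end{aligned}$$
This proves (7), and with it Theorem 2. ∎

## 5. Proof of Theorem 3

Let $A=\mathbb C^d$ and $K=2d/(d+1)$. Let $v$ be uniformly distributed on the sphere of radius $\sqrt d$ in $A$. For an operator $M$ and a vector $\psi$ on $A\otimes B$, write
$$M^v=(\langle v|\otimes\mathbb 1)M(|v\rangle\otimes\mathbb 1),\qquad \psi^v=(\langle v|\otimes\mathbb 1)\psi.$$
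For any state $\varrho$ on $A$, the standard moments of the sphere give
$$\mathbb E\,|v\rangle\langle v|=\mathbb 1,\qquad 
\mathbb E\big[\langle v|\varrho|v\rangle\,|v\rangle\langle v|\big]=\frac d{d+1}(\mathbb 1+\varrho)\preceq K\mathbb 1.\tag{10}$$

The next lemma is a data-processing inequality that keeps track of an operator acting only on $B$. Its proof is in the spirit of the resolvent proofs of monotonicity of relative entropy [12].

**Lemma 7.** Let $\rho\succeq0$ and $\tau\succ0$ act on $A\otimes B$, and let $Y\succeq0$ act on $B$. Suppose that $\varrho=\operatorname{tr}_B\rho/\operatorname{tr}\rho$ is positive definite, and put $x=\langle v|\varrho|v\rangle$. Then
$$\operatorname{tr}\rho\ln(\mathbb 1\otimes Y+\tau)\ \le\ \mathbb E\operatorname{tr}\rho^v\ln(KY+\tau^v)-(\operatorname{tr}\rho)\,\mathbb E[x\ln x].$$

*Proof.* If $z=\sum_kL_kz_k$, the numbers $\alpha_k$ are positive, and the inverse below exists, then
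$$\Big\langle z,\Big(\sum_k\alpha_k^{-1}L_kL_k^*\Big)^{-1}z\Big\rangle\le\sum_k\alpha_k\|z_k\|^2.\tag{11}$$
Indeed, for the row operator $L=(\alpha_k^{-1/2}L_k)_k$, the operator $L^*(LL^*)^{-1}L$ is a projection.

Fix $t>0$ and a vector $\psi$, and let $\phi=(t+\mathbb 1\otimes Y+\tau)^{-1}\psi$. Then
$$\psi^v=\sqrt t\,\big(\sqrt t\,\phi^v\big)+Y^{1/2}\big(Y^{1/2}\phi^v\big)+\big[(\langle v|\otimes\mathbb 1)\tau^{1/2}\big]\big(\tau^{1/2}\phi\big).$$
Apply (11) to this decomposition with $(\alpha_1,\alpha_2,\alpha_3)=(1,x/K,x)$:
$$\Big\langle\psi^v,\Big(t+\frac{KY+\tau^v}x\Big)^{-1}\psi^v\Big\rangle\le t\|\phi^v\|^2+\frac xK\|Y^{1/2}\phi^v\|^2+x\|\tau^{1/2}\phi\|^2 .$$
By (10), the expectation of the right side is at most
$$\langle\phi,(t+\mathbb 1\otimes Y+\tau)\phi\rangle=\langle\psi,(t+\mathbb 1\otimes Y+\tau)^{-1}\psi\rangle.$$

This holds for every $\psi$, with the same function $x$. Summing over a decomposition of $\rho$ into rank-one terms gives
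$$\mathbb E\operatorname{tr}\rho^v\Big(t+\frac{KY+\tau^v}x\Big)^{-1}\le\operatorname{tr}\rho\,(t+\mathbb 1\otimes Y+\tau)^{-1}.$$
Now integrate in $t$, using
$$\ln M=\int_0^\infty\big[(1+t)^{-1}-(t+M)^{-1}\big]\,dt.$$
Since $\operatorname{tr}\rho^v=x\operatorname{tr}\rho$ and $\mathbb Ex=1$, the result is the stated inequality. ∎

*Proof of Theorem 3.* Use the induction set-up, with $d=d_1$. Let $p=Kq\le1$. Write $F$ and $F'$ for the classical functions in the theorem on all $n$ sites and on the sites $2,\dots,n$, respectively.

We need two facts about these functions. First, splitting the sum over $T$ according to whether $1\in T$ gives
$$F(\mu)=F'(p\nu+w)+(1-p)F'(\nu)-\eta(p)|\nu|.\tag{12}$$

Second, the map $w\mapsto F'(p\nu+w)-H(w)$ is convex. Up to affine terms, it is a sum over $T$ of functions of the form
$$\eta\Big(z_0+\sum_Jz_J\Big)-\sum_J\eta(z_J),$$
where $z_J=w_JW(T|J)$ and $z_0\ge0$ is constant. The second derivative of such a function in a direction $\delta$ is
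$$\sum_J\frac{\delta_J^2}{z_J}-\frac{(\sum_J\delta_J)^2}{z_0+\sum_Jz_J},$$
which is nonnegative by the Cauchy–Schwarz inequality.

Now apply Lemma 7 with $\rho=\omega_J$, $Y=qC$ and $\tau=\xi\omega$, and sum over $J$. Put $x_J=\langle v|\varrho_J|v\rangle$ and $w_J^v=w_Jx_J$. Then $\mathbb Ew^v=w$, and
$$\sum_Jw_J\,\mathbb E[x_J\ln x_J]=H(w)-\mathbb EH(w^v).$$
Substitute in (2), and use (1) with $M=pC$ and $N=\omega^v$. We obtain
$$\chi(\boldsymbol\rho)\ge S(C)-S(pC)+\mathbb E\,S(pC+\omega^v)-h\cdot(\nu+w)+H(w)-\mathbb EH(w^v).$$

Here $S(C)-S(pC)=(1-p)S(C)-\eta(p)|\nu|$. The operators $C$ and $pC+\omega^v$ are mixtures $\kappa$ for families on $n-1$ sites, with weights $\nu$ and $p\nu+w^v$. Apply the induction hypothesis to both, using $1-p\ge0$. The terms involving $h$ cancel, leaving
$$\chi(\boldsymbol\rho)\ge(1-p)F'(\nu)-\eta(p)|\nu|+\mathbb E\big[F'(p\nu+w^v)-H(w^v)\big]+H(w).$$
By Jensen's inequality, the expectation is at least $F'(p\nu+w)-H(w)$. Equation (12) now gives $\chi(\boldsymbol\rho)\ge F(\mu)$. ∎

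## 6. Proof of Theorem 4

It suffices to align one tensor factor at a time. So we show that, for $A_j,B_j\succeq0$ and $t>0$,
$$\det\Big(t+\sum_jA_j\otimes B_j\Big)\ge\det\Big(t+\sum_jA_j^\downarrow\otimes B_j\Big).\tag{13}$$
For scalar $B_j$ this is essentially Fiedler's inequality [13]. The argument is modelled on proofs of Oppenheim's inequality [14].

Write each $A_j$ as a nonnegative combination of the projectors onto the spans of its top $k$ eigenvectors. Write each $B_j$ as a sum of rank-one terms. This gives
$$\sum_jA_j\otimes B_j=\sum_l\Pi_l\otimes b_lb_l^*,\qquad 
\sum_jA_j^\downarrow\otimes B_j=\sum_l\Pi_l^\downarrow\otimes b_lb_l^*,$$
where $\Pi_l$ is a projector of rank $k_l$. Order the terms so that $k_1\ge k_2\ge\cdots$.

Write $\Pi_l=U_lU_l^*$ with $U_l$ an isometry, and set
$$T_l=t+\sum_{i\le l}\Pi_i\otimes b_ib_i^*,\qquad C_l=t+\sum_{i\le l}b_ib_i^* .$$
Since $T_{l-1}\preceq\mathbb 1\otimes C_{l-1}$,
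$$\frac{\det T_l}{\det T_{l-1}}=\det\big(\mathbb 1+(U_l\otimes b_l)^*T_{l-1}^{-1}(U_l\otimes b_l)\big)\ \ge\ \big(1+b_l^*C_{l-1}^{-1}b_l\big)^{k_l}.$$
For the aligned sum this is an equality. There the ranges of the $\Pi_l^\downarrow$ decrease, so $T_{l-1}$ agrees with $\mathbb 1\otimes C_{l-1}$ on the range of $\Pi_l^\downarrow\otimes\mathbb 1$, which is an invariant subspace. Multiplying over $l$ proves (13). Hence $\det(t+Z)\ge\det(t+Z_0)$.

By scaling, $x^\alpha$ is a positive constant multiple of
$$\int_0^\infty\ln\Big(1+\frac xt\Big)t^{\alpha-1}\,dt\qquad\text{when }0<\alpha<1,$$
and of
$$\int_0^\infty\Big[\frac xt-\ln\Big(1+\frac xt\Big)\Big]t^{\alpha-1}\,dt\qquad\text{when }1<\alpha<2.$$
Since $\operatorname{tr}Z=\operatorname{tr}Z_0$, we get $\operatorname{tr}Z^\alpha\ge\operatorname{tr}Z_0^\alpha$ in the first range and the reverse inequality in the second. These are the claimed Rényi inequalities. The orders $\alpha=1$ and $\alpha=2$ follow by continuity.

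Finally, suppose that each $\rho_I$ is fully separable, and expand it into pure product states. Then $\kappa$ has the form $Z$, and $Z_0$ is unitarily equivalent to the aligned mixture. This gives (SAC) in that case. ∎

## 7. The capacities

### A classical computation

Let $\mu$ be a probability vector, and let $u_i\in(0,1)$ be the probability that $i\in I$. Under $W_p$, the event $i\in T$ forces $i\notin I$. The conditional Shannon entropy at site $i$ is therefore
$$H(\mathbf 1_{i\in I}\mid\mathbf 1_{i\in T})=\min_{0<r<1}\big[-u_i\ln r-(1-u_i)p_i\ln(1-r)\big].\tag{14}$$
The minimum is attained at $r=u_i/(u_i+p_i(1-u_i))$, and this value ranges over $(0,1)$ as $u_i$ does.

At $r=e^{-\gamma(p_i)}$ the bracket equals $\gamma(p_i)$ for every $u_i$. Hence the maximum of (14) over $u_i$ is $\gamma(p_i)$. By subadditivity of conditional entropy, every probability vector $\mu$ satisfies
$$H(\mu)-F_p(\mu)=H(I\mid T)\le\sum_i\gamma(p_i),\tag{15}$$
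with equality for a suitable product measure.

For product weights, $H(I\mid T)$ is the sum of the quantities (14). So with $r_i=u_i/(u_i+q_i(1-u_i))$, the right side of Theorem 2 equals $F_q(\mu)$. This shows that Theorem 2 is sharp. Since $q_i\ge\frac12$ for qubits, $u_i\le0.44$ implies $r_i\le0.62$, which gives the case of (SAC) stated after Theorem 2.

### Proof of Theorem 1

We first recall the reduction of [2]. Take an input state for $\bigotimes_i\mathcal P_{Q_i}$. Let $\rho_I$ be its diagonal block on the basis strings that have $*$ exactly outside $I$. These blocks form a family with $|\mu|=1$.

The isometry sends these strings to vectors whose output part has $*$ exactly on $I$. The output subspaces for different $I$ are orthogonal, so the environment is in the state $\kappa(\boldsymbol\rho)$. Pinching the output to these subspaces cannot decrease its entropy, and produces $\bigoplus_I\mu_I\bigotimes_{i\notin I}Q_i$. The coherent information is therefore at most $H(\mu)-\chi(\boldsymbol\rho)$, with equality for block-diagonal inputs. Thus
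$$\mathcal Q^{(1)}\Big(\bigotimes_i\mathcal P_{Q_i}\Big)=\max_{\boldsymbol\rho:\,|\mu|=1}\big[H(\mu)-\chi(\boldsymbol\rho)\big].\tag{16}$$
By the equality case of (15), applied to aligned families, this is at least $\sum_i\gamma(q_i)$.

**(a)** Here $q_i=1-s_i\ge\frac12$. Choose $r_i=e^{-\gamma(q_i)}$. Then $r_i=(1-r_i)^{q_i}\le\sqrt{1-r_i}$, so
$$r_i\le\frac{\sqrt5-1}2<0.62.$$
Theorem 2 applies, with $c_I=-\sum_i\gamma(q_i)$ for every $I$. Together with (16), it gives
$$\mathcal Q^{(1)}\Big(\bigotimes_{i=1}^n\mathcal N_{s_i}\Big)=\sum_{i=1}^n\gamma(1-s_i)$$
for every $n$ and all $s_1,\dots,s_n$. Regularizing proves (a).

**(b)** For $n=1$, (SAC) holds by Theorem 4. So (15) and (16) give $\mathcal Q^{(1)}(\mathcal P_Q)=\gamma(q)$.

Let $p=2dq/(d+1)$. If $p\le1$, then Theorem 3, (15) and (16) give $\mathcal Q^{(1)}(\mathcal P_Q^{\otimes n})\le n\gamma(p)$. If $p>1$, concavity of the entropy gives $\chi\ge0$, so (16) is at most $n\ln2=n\gamma(1)$.

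The function $\gamma$ is increasing, so
$$\frac{\gamma(p)}p=-\ln\big(1-e^{-\gamma(p)}\big)$$
is decreasing. Since $q\le\min\{1,p\}\le2q$, it follows that $\gamma(\min\{1,p\})\le2\gamma(q)$. The same identity shows that $\gamma(p)\sim p\ln(1/p)$ as $p\to0$. Therefore
$$(1-o(1))\frac{\ln d}{d}\le\mathcal Q(\mathcal M_{d+1})\le(2+o(1))\frac{\ln d}{d}.\qquad∎$$
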